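# Reputational Bargaining, Myerson's Neutral Solution, and the Hold-Up Problem

Claude

*Autonomous unpublished manuscript*

**Abstract:** A buyer bargains with a seller who privately knows his cost. Each can build a reputation for following a posture in which prices change over time. When the set of commitment types is rich and their probability is small, the buyer earns at least about half of her static monopsony profit in every equilibrium. If, in addition, no commitment type of the buyer ever improves on her opening offer, then *all equilibria approach Myerson's neutral bargaining solution*, uniformly over all cost distributions, although players can offer only prices. This restriction cannot be dropped. Under it, when the seller's cost results from a hidden investment, both players receive the same payoffs as when investment is observable. Hiding the investment therefore does nothing to relieve the hold-up problem.

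## 1 Introduction

Consider a manufacturer who negotiates with a supplier without knowing his cost. She would like to pay less when his cost is low, and he would like to convince her that it is high. How much of her monopsony power survives the negotiation? The answer also determines whether the supplier wants to lower his cost in the first place.

When both sides make offers, bargaining games with private information have many equilibria. Reputational models narrow them down by adding a small probability that each player is committed to a posture. With known payoffs, this approach selects the Nash solution. It does so for constant demands (Abreu and Gul 2000), and also for postures that change over time and respond to the opponent (Abreu and Pearce 2007).

With privately known values or costs, existing results assume postures that never change. They mostly support the Coase conjecture: the buyer immediately pays what she would pay the seller with the highest cost. Pei and Vairo (2022) find an exception when two adjacent costs are far apart. They leave the case of non-stationary commitment types as an open question.

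We take up that question. We keep their timing and their continuous-time war of attrition, add finitely many non-stationary commitment types, and allow *any* distribution of costs.

Theorem 1 shows that the buyer secures half of her static monopsony profit. She opens near the midpoint between the monopsony price and her value, and she lowers this offer in proportion to the seller's excess demand. The bound survives the addition of other commitment types on either side. The Coasian prediction therefore fails whenever a monopsonist would strictly prefer to exclude some sellers.

Theorem 2 is our main result. Call a posture of the buyer *firm* if she never offers more than her opening offer. If her commitment types are firm, every equilibrium is close to the outcome of a fair coin toss that decides who makes a take-it-or-leave-it offer. This is the neutral bargaining solution of Myerson (1984). Sellers with costs below the monopsony price trade at once. All others demand nearly the buyer's whole value and trade after a delay that destroys half of their gains from trade. The outcome does not depend on the relative probabilities of the commitment types.

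The convergence is uniform over cost distributions, so the theorem applies when the distribution is endogenous. Theorem 3 uses this to solve the hold-up problem for general investment technologies. Both players' payoffs converge to those under observable investment. Hidden investment can exceed observable investment, but the entire gain is lost through delay.

Theorem 4 shows that firmness matters. A single additional posture, in which the buyer commits to raising her offer, creates an equilibrium in which she earns more than her neutral payoff. This is so however many postures the seller has. We do not characterize the equilibrium set when such postures are present.

Section 2 describes the model and Section 3 states the first three theorems. Section 4 drops firmness and Section 5 concludes. The proofs are in the appendices.

**Bargaining & Reputations:** Inderst (2005), Kim (2009), and Fanning (2023) obtain versions of the Coase conjecture with private values and constant demands. Abreu, Pearce and Stacchetti (2015, or APS) study a privately known discount rate. They show that delay arises when the informed player's commitment types can postpone their demands. We use their idea that a strong type can profit from joining a demand at which weak types are indifferent.

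Our Lemma 2 builds on the unraveling argument in Lemma 1 of Pei and Vairo (2022). Their argument covers constant demands and sellers who never concede. We must also handle changing demands and sellers who may concede. With two costs $\theta_1$ and $\theta_2>(1+\theta_1)/2$, their limiting outcome coincides with ours. With closely spaced costs, screening is almost worthless in their model, but it keeps its value in ours.

**Foundations of the Neutral Solution:** Pęski (2022) obtains the neutral solution, under a condition on beliefs, when players alternate in proposing arbitrary mechanisms. Pęski (2019) studies reputational bargaining over menus. In those games an agreement can bind the parties to an ex post inefficient allocation. Here the only possible agreement is immediate trade at a price, and the distortion that the neutral solution requires arises as equilibrium delay. We know of no earlier result in which price bargaining selects this solution for all distributions.

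**Hold-Up Problem:** Observable investment is inefficiently low when the surplus is shared (Grossman and Hart 1986). Gul (2001) restores efficiency by hiding the investment and letting the uninformed party make frequent offers. Pei and Vairo (2022) show that reputations can undermine this remedy, but only if the available cost reduction is large. In our model the remedy has no effect on payoffs, whatever the size of the cost reduction. The last step of that proof follows Gul's analysis of a single take-it-or-leave-it offer.

## 2 The Baseline Model

A buyer (she) values an object at $1$. A seller (he) privately knows his cost $\theta\in[0,1]$, which has distribution function $F$. The common discount rate is normalized to $1$. Trade at time $\tau$ and price $p$ gives the buyer $e^{-\tau}(1-p)$ and the seller $e^{-\tau}(p-\theta)$.

A *script* is a continuous function from $[0,\infty)$ to $[0,1]$ that has finitely many monotone pieces and is eventually constant. A posture of the seller is a script $s$ of demands. We assume that his non-constant scripts end at a price below $1$. A posture $\beta$ of the buyer consists of an opening offer $b_0$ and, for every $s$, a script of offers $b=\beta(s)$.

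A posture is *stationary* if it always names the same price. A posture of the buyer is *firm* if none of its offers exceeds $b_0$.

Given sets of postures $\mathbf B$ and $\mathbf S$, play proceeds as follows.

1. At time $0$, the buyer announces $\beta\in\mathbf B$.
2. The seller immediately accepts $b_0$, quits (in which case both get $0$), or announces $s\in\mathbf S$.
3. In the last case, the players follow the scripts $b=\beta(s)$ and $s$ until one accepts the other's current price. If nobody accepts before $T^*\equiv\inf\{t:b(t)\ge s(t)\}$, they trade at $T^*$. Trade at $T^*$, and trade after simultaneous acceptance, occur at the average of the two prices.

Each player is independently committed with probability $\varepsilon>0$ and is rational otherwise. A committed player announces a posture drawn from a full-support distribution, $\mu_b$ or $\mu_s$, and never accepts before $T^*$.

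We take $\mathbf B=\mathbf B_0\cup\mathbf P_b$ and $\mathbf S=\mathbf S_0\cup\mathbf P_s$. Here $\mathbf B_0$ and $\mathbf S_0$ are finite sets of arbitrary postures, each of which has weight at least $\mu>0$ under $\mu_b$ or $\mu_s$. The sets $\mathbf P_b$ and $\mathbf P_s$ are finite or countable sets of stationary postures. We call $(\mathbf B_0,\mathbf S_0,\mu)$ the *base*.

Let $1/\nu\ge3$ be an integer, let $D\equiv\{\nu,2\nu,\dots,1-\nu\}$, and let $\kappa\equiv1+\nu$. The base is *$\nu$-rich* if it satisfies two requirements.

- For each $m\in D$, the set $\mathbf B_0$ contains the *matching posture*
$$b_0=\frac{m+\kappa}{1+\kappa},\qquad \beta(s)\equiv\min\Big\{b_0,\ m+\kappa\big(1-\min_t s(t)\big)\Big\}.\tag{2.1}$$
- For each $\ell\in D$, the set $\mathbf S_0$ contains the *gradual script*
$$s(t)=\max\{1-\nu e^{t/2},\ \ell\}.\tag{2.2}$$

Matching postures are firm. Given the base, the remaining data $(\varepsilon,\mathbf P_b,\mathbf P_s,\mu_b,\mu_s)$ form the *perturbation*. It is *$\bar\varepsilon$-small* if $\varepsilon<\bar\varepsilon$ and $\mathbf P_s$ contains a demand $h=1-\delta$ with
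$$0<\delta\log(1/\varepsilon)<\bar\varepsilon.\tag{2.3}$$

*Equilibrium* means Bayes–Nash equilibrium, so our bounds apply in particular to all perfect Bayesian equilibria. Let $V$ be the rational buyer's equilibrium payoff. For every $\theta\in[0,1]$, let $U(\theta)$ be the supremum of the payoffs that a seller with cost $\theta$ can obtain against the buyer's equilibrium behavior. Let $q(\theta)\equiv\mathbb E[e^{-\tau}\mid\theta]$ be the rational seller's discounted probability of trade.

### 2.1 Discussion of the Modeling Assumptions

Postures are announced at the outset, as in Abreu and Pearce (2007). Without such transparency, reputation effects can be indeterminate even when payoffs are known (Wolitzky 2011). As in APS, a rational player imitates a commitment type and then chooses only when to concede.

Condition (2.3) says that the seller can insist on a price close to the buyer's value. Pei and Vairo (2022) assume that $\sup(\mathbf P_s\setminus\{1\})=1$. Under that assumption, (2.3) holds automatically, and all sets of types can be held fixed as $\varepsilon\to0$. The condition also holds on a finite price grid whose mesh is small relative to $1/\log(1/\varepsilon)$. It fails if a finite grid is held fixed as $\varepsilon\to0$, and we make no claim about that limit.

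Firmness preserves one property of the usual obstinate buyer: she never pays more than she first offered. Her later offers can still vary with time and with the seller's announcement. We impose no corresponding restriction on the seller.

## 3 Analysis & Results

Section 3.1 describes the neutral solution. Section 3.2 treats an exogenous cost distribution, and Section 3.3 lets the seller choose his cost.

### 3.1 Benchmark: Random Dictatorship

Suppose a fair coin selects one player to make a take-it-or-leave-it offer. The seller would demand $1$. The buyer would offer a *monopsony price*, that is, a maximizer of
$$R(m)\equiv(1-m)F(m).$$
Let $\Pi\equiv\max_mR(m)$. If the buyer's offer is a possibly random price $M$, the seller's probability of trade and payoff are
$$q_M(\theta)\equiv\frac12+\frac12\Pr(M\ge\theta),\qquad U_M(\theta)\equiv\frac{1-\theta}{2}+\frac12\,\mathbb E(M-\theta)^+.\tag{3.1}$$
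The buyer's payoff is $\mathbb E[R(M)]/2$.

When $M$ is concentrated on monopsony prices, (3.1) is the outcome that Myerson's (1984) neutral solution prescribes in this environment; see also Pęski (2022). We use this name for every $F$, and none of our proofs relies on Myerson's axioms. When the cost is known, (3.1) reduces to an equal split of the surplus.

### 3.2 Reputational Bargaining with an Exogenous Cost Distribution

We first record an existence result, proved in Appendix F. The theorems below bound every equilibrium, whether the sets of types are finite or countable.

**Proposition 1.** *If $\mathbf P_b$ and $\mathbf P_s$ are finite, an equilibrium exists. This also holds for the game with investment in Section 3.3.*

Our first theorem does not require firmness.

**Theorem 1.** *For every $\nu$-rich base, there exists $\bar\varepsilon>0$ such that for every $\bar\varepsilon$-small perturbation, every $F$, and every equilibrium,*
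$$V\ge\frac{\Pi}{2}-2\nu.$$

Appendix B contains the proof. If $\bar\theta$ is the highest cost in the support of $F$, the Coasian prediction gives the buyer $(1-\bar\theta)/2$. For small $\nu$, Theorem 1 rules this out unless $\bar\theta$ is a monopsony price.

To see the idea, recall that a reputational war of attrition is lost by the player who gains more from conceding. Under the matching posture, every seller with cost below $m$ gains more from conceding than the buyer does. These sellers lose unless they can hide among sellers with higher costs.

Sellers with higher costs are more willing to exchange speed for price. Lemma 2 shows that this drives them to demands so close to $1$ that the buyer gains almost nothing by accepting. A very small chance of a concession then keeps her waiting, so only a few low-cost sellers can follow them there. The rest concede at once, and the buyer earns about $(1-m)F(m)/2$.

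With firmness, the whole outcome is determined.

**Theorem 2.** *For every $\nu$-rich base in which the buyer's postures are firm, there exists $\bar\varepsilon>0$ with the following property. For every $\bar\varepsilon$-small perturbation, every $F$, and every equilibrium, there is a random price $M\in[0,1]$ such that:*

1. *$\mathbb E[R(M)]\ge\Pi-12\nu$ and $|V-\Pi/2|\le4\nu$.*
2. *$|U(\theta)-U_M(\theta)|\le3\nu$ for every $\theta\in[0,1]$.*
3. *$\int|q(\theta)-q_M(\theta)|\,(1-\theta)\,dF(\theta)\le6\nu$.*

Appendix C contains the proof. If $F$ has a unique monopsony price $m^*$, the limiting outcome as $\nu\to0$ is unique. Sellers with $\theta\le m^*$ trade immediately at $(1+m^*)/2$. Sellers with $m^*<\theta<1$ trade at price $1$, with expected discount factor $1/2$. With uniform costs, for example, half of the sellers trade immediately at $3/4$, and delay destroys one eighth of the total surplus.

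The additional step behind Theorem 2 is that every seller secures about $(1-\theta)/2$. A seller with a low cost can simply accept the opening offer. A seller with a higher cost uses a gradual script that ends just above the opening offer. Its final price is modest enough for him to win the war of attrition. It declines so slowly, however, that a defeated buyer prefers to accept its initial price, which is close to $1$.

If low-cost sellers do not imitate him, the buyer accepts immediately. If they do, the last of them to concede receives nearly the payoff from never conceding. That seller could have accepted the opening offer, which forces the buyer's discounted probability of acceptance to be at least about $1/2$. The two players' guarantees are compatible only near the neutral solution.

### 3.3 Reputational Bargaining with Endogenous Investment

Suppose that before bargaining, the rational seller chooses $\theta$ from a compact set $\Theta\subset[0,1]$. He pays an investment cost $c(\theta)$, where $c$ is continuous. The buyer does not observe this choice, so $F$ is now part of the seller's strategy.

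If the choice were observable, the surplus would be split equally and the seller would maximize $(1-\theta)/2-c(\theta)$. We assume that this problem has a unique solution $\theta^o$, and that $\theta^o<1$.

**Theorem 3.** *For every $\eta>0$, there exists $\bar\nu>0$ such that for every $\nu$-rich base with $\nu<\bar\nu$ in which the buyer's postures are firm, there exists $\bar\varepsilon>0$ with the following property. In every equilibrium under an $\bar\varepsilon$-small perturbation, the buyer's payoff and the seller's net payoff are within $\eta$ of their values under observable investment,*
$$\frac{1-\theta^o}{2}\qquad\text{and}\qquad\frac{1-\theta^o}{2}-c(\theta^o).$$

Appendix D contains the proof. Pei and Vairo (2022) point out that results for a fixed $F$ do not apply to this game, because the probability of a high cost can vanish together with $\varepsilon$. Theorem 2 does apply. Its threshold $\bar\varepsilon$ is independent of $F$, and its second statement covers costs that are never chosen in equilibrium.

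We can also find the limiting distribution of investment in two leading cases.

**Corollary 1.** *Let $\Theta=\{\theta_1,\theta_2\}$ with $\theta_1<\theta_2<1$, $c(\theta_2)=0$, and $\frac{\theta_2-\theta_1}{2}<c(\theta_1)<\theta_2-\theta_1$. In the limit of Theorem 3, the seller adopts $\theta_1$ with probability $(1-\theta_2)/(1-\theta_1)$, and total welfare is $1-\theta_2$.*

The new technology thus adds nothing to welfare. With stationary types only, adoption is efficient whenever $\theta_2-\theta_1\le(1-\theta_2)/2$ (Pei and Vairo 2022, Theorem 2).

**Corollary 2.** *Let $\Theta$ be an interval and let $c$ be strictly convex and continuously differentiable, with $c'(\theta^e)=-1$ and $c'(\theta^o)=-1/2$. In the limit of Theorem 3, the cost distribution has support $[\theta^e,\theta^o]$, and on this interval $F(\theta)=(1-\theta^o)/(1-\theta)$.*

Here the seller almost surely invests more than he would under observability. He chooses the efficient level $\theta^e$ with positive probability. Neither player benefits.

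## 4 Extension: Buyers Who Commit to Raising Their Offers

With known payoffs, the prediction of Abreu and Pearce (2007) is unaffected by additional postures. Theorem 1 has the same property. Theorem 2 does not, and no enlargement of the seller's base restores it.

**Theorem 4.** *Let the cost be $0$ with probability $0.99$ and $0.01$ otherwise. For every base, there exists $\bar\varepsilon>0$ such that the following holds for every $\bar\varepsilon$-small perturbation with finite $\mathbf P_b$ and $\mathbf P_s$. One can add a single posture to $\mathbf B$, giving it weight $1/2$ and halving the other weights, so that some equilibrium has $V>\Pi/2+0.002$.*

Appendix E contains the proof. The new posture answers a gradual script by slowly raising the offer. This makes conceding attractive to the high-cost seller, who then loses the war of attrition. He can no longer enforce a price close to $1$, and the buyer earns a positive margin from screening him.

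## 5 Concluding Remarks

Non-stationary commitment types change the predictions of reputational bargaining with private costs. The uninformed player keeps at least half of her monopsony profit. When her postures are firm, price bargaining implements the neutral solution, and hidden investment yields the same payoffs as observable investment. Two questions remain open.

**The Order of Moves:** The proof of Theorem 1 uses the fact that the buyer announces her response before the seller makes his demand. It does not cover a first move by the seller, or private information on both sides.

**Departures from a Script:** Rational players in our game cannot abandon a script and continue to negotiate. We have not derived the game as a limit of discrete-time games in which offers are unrestricted.

## Appendix A. Lemma: Wars of Attrition with Changing Prices

Fix an equilibrium and announcements $(\beta,s)$ with $T^*>0$. Probabilities in this appendix are conditional on these announcements. Let $\tau_i$ be player $i$'s acceptance time, with $\tau_i=\infty$ if $i$ does not accept before $T^*$. The two times are independent. Let $z_i>0$ be the probability that $i$ is committed. Write
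$$g(t)\equiv s(t)-b(t),\qquad a_b(t)\equiv1-s(t),\qquad a_s(t)\equiv b(t)-\theta.$$
Player $i$ receives $a_i(t)$ by accepting at $t$, and receives $a_i(t)+g(t)$ if the opponent $j$ accepts at $t$.

A type of player $i$ is *impatient after $t_0$* if $e^{-t}a_i(t)$ is strictly decreasing on $[t_0,T^*)$. We use three elementary facts.

- **(A1)** If $t<T^*$ is an optimal acceptance time for a type of $i$, then $\tau_j$ has no atom at $t$. Otherwise, accepting just after $t$ would be better.
- **(A2)** If $t\in(t_0,T^*)$ is optimal for a type that is impatient after $t_0$, then $\Pr(x<\tau_j<t)>0$ for every $x\in[t_0,t)$. Otherwise, by (A1), accepting slightly earlier would be better.
- **(A3)** If both prices are constant from $t$ on and $a_i(t)<0$, then accepting at $t$ is not optimal. Any later time is better.

**Lemma 1.** *Let $t_0,\bar T\in[0,T^*)$, $\underline a>0$, and $\bar a\ge0$. Let $K$ be a measurable set of rational types of player $i$, and define $G(t)\equiv1-\Pr(K,\ \tau_i\le t)$. Suppose that:*

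*(a) On $[\bar T,T^*)$, player $j$'s price is constant and $g$ is nonincreasing. If $T^*=\infty$, then $g$ is constant there. If $T^*<\infty$, then $j$ is the buyer.*

*(b) Almost every type in $K$ is impatient after $t_0$ and has $a_i(\bar T)\ge\underline a$.*

*(c) Almost surely, if $j$ accepts at a time $t>\max\{t_0,\bar T\}$, then $a_j(t)\le\bar a$.*

*Then*
$$G(t_0)\le C\,\big(1-\Pr(K)\big)\,z_j^{-\bar a/\underline a}.$$
*Here $C=1$ if $t_0\ge\bar T$. In general, $C$ depends only on $\bar T$, a positive lower bound for $g$ on $[0,\bar T]$, and a modulus of continuity of the scripts. Moreover, if $T^*=\infty$, then $\tau_i$ is essentially bounded on $K$.*

*Proof.* Let $T_1\equiv\max\{t_0,\bar T\}$. For a window length $\zeta>0$, write $P(x)\equiv\Pr(\tau_i\le x+\zeta\mid\tau_i>x)$.

**Step 1.** Let $x\ge t_0$ and $x+2\zeta<T^*$. Suppose that $P(x')\le\omega$ at almost every acceptance time $x'\in(x,x+\zeta)$ of player $j$. We claim that
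$$G(x+\zeta)\ge(1-\omega)G(x).\tag{A.1}$$

This is immediate if $G(x+\zeta)=G(x)$. Otherwise, for any $\xi>0$, there is a time $t\in(x,x+\zeta]$ that is optimal for an impatient type in $K$ and satisfies $\Pr(K,\ x<\tau_i<t)<\xi$. By (A2), there is $x'\in(x,t)$ with $P(x')\le\omega$. Therefore
$$G(x)-G(x+\zeta)\le\xi+\omega\Pr(\tau_i>x')\le\xi+\omega G(x).$$
Letting $\xi\to0$ proves (A.1).

**Step 2.** Suppose $t_0<\bar T$, and let $j$ accept optimally at $x'\le\bar T+\zeta$. Conditional on reaching $x'$, accepting just after $x'+\zeta$ would give at least
$$a_j(x')-o(1)+e^{-\zeta}P(x')\min_{[0,\bar T+2\zeta]}g.$$
The term $o(1)$ vanishes with $\zeta$, uniformly in $x'$ and in $j$'s type. Hence $P(x')\le1/2$ for some $\zeta$ that depends only on the quantities listed in the lemma. Repeated use of (A.1) gives $G(t_0)\le CG(T_1)$ with $C=2^{\lceil\bar T/\zeta\rceil}$. If $t_0\ge\bar T$, this inequality holds with $C=1$.

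**Step 3.** Let $j$ accept optimally at $x'>T_1$. Then $a_j(x')\ge0$, either by (A3) or because $j$ is the buyer. By (a), $a_j$ is nondecreasing and $a_j+g$ is constant after $T_1$. Comparing with acceptance just after $x'+\zeta$ gives
$$a_j(x')\ge e^{-\zeta}\big(a_j(x')+g(x')P(x')\big).$$
By (c), almost every such $x'$ satisfies $P(x')\le\bar a(e^\zeta-1)/g(x')$. Apply (A.1) along a partition of $[T_1,t]$ with mesh $\zeta$, and let $\zeta\to0$. For every $t\in[T_1,T^*)$, we obtain
$$G(t)\ge G(T_1)\exp\Big(-\bar a\int_{T_1}^t\frac{du}{g(u)}\Big).\tag{A.2}$$

**Step 4.** Consider a type in $K$ that satisfies (b) and optimally waits until $t\in(T_1,T^*]$. Let $H$ be the law of $\tau_j$ and let $J(u)\equiv\Pr(\tau_j\ge u)\ge z_j$. This type's surplus $a_i$ is constant after $T_1$, and it does not gain from accepting just after any $x\in[T_1,t)$. After an integration by parts, this implies
$$\int_{(x,t)}e^{-u}g(u)\,dH(u)\ \ge\ \underline a\int_x^te^{-u}J(u)\,du.\tag{A.3}$$

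We first show that $t<T^*$. If $T^*=\infty$, then $g$ is constant after $T_1$. If $T^*<\infty$, a buyer who accepts at $u$ could instead wait until $T^*$. So $g(u)\le1-e^{-(T^*-u)}\le T^*-u$ for $H$-almost every $u\in(T_1,T^*)$. In both cases, when $t=T^*$, the left side of (A.3) is at most a constant times
$$\Pr(x<\tau_j<T^*)\int_x^{T^*}e^{-u}du.$$
The right side is at least $\underline az_j\int_x^{T^*}e^{-u}du$. Letting $x\uparrow T^*$ gives a contradiction.

Next, the function $\phi(u)\equiv e^u/(g(u)J(u))$ is positive, nondecreasing, and left-continuous on $(T_1,t]$. Integrate (A.3) against $d\phi(x)$ over $(T_1,t)$, and add $\phi(T_1+)$ times (A.3) at $x=T_1$. Fubini's theorem yields
$$\underline a\int_{T_1}^t\frac{du}{g(u)}\ \le\int_{(T_1,t)}\frac{dH(u)}{J(u)}\ \le\ \log\frac1{z_j}.\tag{A.4}$$

Let $T$ be the essential supremum of $\tau_i$ on $K$. If $T\le T_1$, then $G(T_1)=1-\Pr(K)$ and we are done. Otherwise, (A.2) and (A.4) give $G(T_1)\le z_j^{-\bar a/\underline a}G(t)$ for every $t\in[T_1,T]$ with $t<T^*$. Take $t=T$ if $T<T^*$, and let $t\uparrow T^*$ otherwise. Almost all types in $K$ accept before $T^*$, so $G(t)$ equals or tends to $1-\Pr(K)$. Together with Step 2, this proves the bound. If $T^*=\infty$, then (A.4) also shows that $T<\infty$. ∎

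## Appendix B. Proof of Theorem 1

Fix $m\in D$ and condition on the announcement of the matching posture (2.1). Let $z\ge\varepsilon\mu$ be the probability that the buyer is committed. A *plan* of the seller is a response to this posture, together with an acceptance time if he announces a script. Almost every rational seller uses an optimal plan, since the posture has positive probability. Throughout, $o(1)$ denotes a term that vanishes as $\bar\varepsilon\to0$, uniformly over perturbations, distributions, and equilibria.

We will prove the following claim: *the probability that the seller is rational, has $\theta\le m-\nu$, and would not trade at time $0$ with a buyer who never accepts, is $o(1)$.*

If $z=1$, no trade occurs at a price above $b_0$. Every seller with $\theta<b_0$ then trades at time $0$, and the claim holds. From now on, let $z<1$.

**Step 1.** We classify the seller's scripts. For a script $s$, let
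$$y\equiv\min\{1-\min_ts(t),\ 1-b_0\}.$$
The buyer's offer against $s$ is the constant $b=m+\kappa y$. For small $\delta$, her offer against $h$ is $b_h\equiv m+\kappa\delta<h$.

Scripts with $T^*=0$ lead to immediate trade at a price of at most $b_0$. Call a script *extreme* if it is constant and $y<4\delta/\nu$. Call the remaining scripts with $T^*>0$ *ordinary*. Since $\mathbf S_0$ is finite, every ordinary script has $y\ge4\delta/\nu$ when $\delta$ is small. Hence
$$b-b_h=\kappa(y-\delta)\ge\kappa'y,\qquad\text{where }\kappa'\equiv1+\nu/2.\tag{B.1}$$

After an ordinary script, all trades occur at prices in an interval $[b,\bar p]$ with $\bar p<1$.

- If $T^*=\infty$ and $s$ is constant from $\bar T$ on, the buyer can wait until $\bar T$. We can therefore take $1-\bar p=e^{-\bar T}(1-s(\bar T))$.
- If $T^*<\infty$, she can wait until $T^*$. We can therefore take $1-\bar p=e^{-T^*}(1-b_0)$.

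For constant scripts, $1-\bar p=y$. There are finitely many other scripts. So there is $\lambda>0$, depending only on the base, such that for small $\delta$ every ordinary script satisfies
$$h-\bar p\ge\lambda y.\tag{B.2}$$

**Step 2.** We show that sellers with high costs avoid ordinary scripts.

**Lemma 2.** *If an optimal plan for a seller with cost $\theta>b_h$ announces an ordinary script $s$, then $z(b-\theta)\ge(1-z)(h-\bar p)$.*

*Proof.* Suppose not, and let $(\tau,p)$ be the random time and price of trade under this plan. Trade has positive probability: either the scripts meet, or the rational buyer accepts in bounded time by Lemma 1 with $t_0=\bar T$. If $\theta\ge h>\bar p$, the plan is therefore worse than quitting. So $\theta<h$.

Define
$$w(p)\equiv\frac{(p-\theta)^+}{h-\theta}\in[0,1),\qquad\widetilde H(t)\equiv\mathbb E\big[w(p)\mathbf 1\{\tau<t\}\big].$$
The plan gives at most $(h-\theta)\int_0^\infty e^{-t}\widetilde H(t)\,dt$. Any trade with a committed buyer is at price $b$, so our hypothesis implies
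$$\widetilde H(\infty)\le(1-z)w(\bar p)+zw(b)<1-z.\tag{B.3}$$

Let $H(t)$ be the probability that the buyer accepts strictly before $t$ after the demand $h$. By Lemma 1, the support of the rational buyer's acceptance time has a largest element $T<\infty$. Demanding $h$ and never accepting gives $(h-\theta)\int_0^\infty e^{-t}H(t)\,dt$. Put
$$d\equiv H-\widetilde H,\qquad I(t)\equiv\int_0^te^{-u}d(u)\,du.$$
We obtain a contradiction if $I(\infty)>0$. By (B.3), $d>0$ on $(T,\infty)$, so it suffices to show that $I(T)\ge0$.

Suppose that demanding $h$ and accepting at $u<\infty$ is an optimal plan for some cost $\theta'$. Then $\theta'\le b_h$ by (A3). By (A1), this plan gives
$$\Phi(H)\equiv(h-\theta')\int_{[0,u)}e^{-t}\,dH(t)+(b_h-\theta')e^{-u}\big(1-H(u)\big).$$
This seller could instead follow the plan of type $\theta$, except that he accepts at $u$ if trade has not yet occurred. Every price $p\in[b,\bar p]$ satisfies $p\ge w(p)h+(1-w(p))b_h$, because $b\ge b_h$ and $\theta>b_h$. Since $b_h-\theta'\ge0$, the deviation gives at least $\Phi(\widetilde H)$. Integrating by parts in $\Phi(H)\ge\Phi(\widetilde H)$ yields
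$$(h-b_h)e^{-u}d(u)+(h-\theta')I(u)\ge0.\tag{B.4}$$

Now suppose that the minimum of $I$ on $[0,T]$ is negative, and let $t>0$ be the largest minimizer. Since $d$ is left-continuous, $d(t)\le0$.

The time $t$ belongs to the support of the buyer's acceptance time. Otherwise $t<T$ and $H$ is constant near $t$. Then $d\le0$ just to the right of $t$, so $t$ is not the largest minimizer.

By (A2), there are pairs $(\theta_n',u_n)$ that satisfy (B.4), with $\theta_n'\le b_h$ and $u_n\to t$. If the buyer's acceptance time has an atom at $t$, we can choose $u_n<t$. In either case $\limsup d(u_n)\le d(t)\le0$, because $\widetilde H$ is nondecreasing and left-continuous. The left side of (B.4) then has upper limit at most $(h-b_h)I(t)<0$. This contradiction shows that $I(T)\ge0$. ∎

**Step 3.** We bound the probability of delay after ordinary scripts. By (B.1), (B.2), and Lemma 2, almost every rational seller who announces an ordinary script has
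$$b-\theta\ge\underline a\equiv y\min\Big\{\kappa',\ \lambda\frac{1-z}{z}\Big\}>0.$$
Apply Lemma 1 with $i$ the seller, $K$ all of his rational types, $t_0=0$, and $\bar a=y$. If $T^*<\infty$, condition (a) holds because $s$ is monotone, and hence nonincreasing, just before $T^*$. We have $C=1$ for constant scripts, so a single $C$ serves for all ordinary scripts.

Since $z\log(1/z)\le1-z$,
$$z^{-\bar a/\underline a}\le\max\big\{(\varepsilon\mu)^{-1/\kappa'},\ e^{1/\lambda}\big\}\equiv L.$$
The probability that $s$ is announced, multiplied by $1-\Pr(K)$, equals $\varepsilon\mu_s(s)$. Hence the probability that the seller announces $s$ and does not accept at time $0$ is at most $CL\varepsilon\mu_s(s)$. The sum over all ordinary scripts is at most $CL\varepsilon$, which is $o(1)$ because $\kappa'>1$.

**Step 4.** For an extreme script, let $K$ be the rational sellers with $\theta\le m-\nu$. Lemma 1 applies with $t_0=\bar T=0$, $\underline a=\nu$, and $\bar a=y$. It gives
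$$\Pr(K,\ \tau_s>0)=G(0)-\big(1-\Pr(K)\big)\le z^{-y/\nu}-1\le(\varepsilon\mu)^{-4\delta/\nu^2}-1.$$
This bound is the same for all extreme scripts, and it is $o(1)$ by (2.3). Sellers with $\theta\le m-\nu$ never quit, so the claim follows.

**Step 5.** The rational buyer can announce the matching posture and never accept. By the claim,
$$V\ge(1-b_0)F(m-\nu)-o(1)=\frac{1-m}{2+\nu}F(m-\nu)-o(1).$$
Let $m^*$ be a monopsony price. If $m^*>1-2\nu$, then $\Pi<2\nu$, and the theorem follows from $V\ge0$. Otherwise, choose $m\in D$ with $m^*\le m-\nu<m^*+\nu$. Then
$$V\ge\frac{\Pi-2\nu}{2+\nu}-o(1)\ge\frac\Pi2-\frac{5\nu}{4}-o(1).\qquad∎$$

## Appendix C. Proof of Theorem 2

**Step 1.** We show that, for small $\bar\varepsilon$,
$$U(\theta)\ge\frac{1-\theta}{2}-3\nu\qquad\text{for every }\theta\in[0,1].\tag{C.1}$$

Condition on a posture $\beta$ with opening offer $b_0$. Let $z_\beta$ be the probability that the buyer is committed. If $b_0>1-2\nu$, accepting gives at least $(1-\theta)/2-2\nu$.

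Otherwise, choose $\ell\in D\cap[b_0+\nu,b_0+2\nu)$ and put $\theta_0\equiv b_0+\ell+\nu-1\le b_0$. Call a seller *weak* if $\theta\le\theta_0$. Accepting gives a weak seller
$$b_0-\theta\ge\frac{1-\theta}{2}-\frac{3\nu}{2}.\tag{C.2}$$

For the other sellers, consider the gradual script $s$ that ends at $\ell$. Firmness gives $g\ge\nu$, so $T^*=\infty$. The buyer is impatient after time $0$, since
$$e^{-t}(1-s(t))=\min\{\nu e^{-t/2},(1-\ell)e^{-t}\}.$$
This expression is at most $\nu$. Writing $A\equiv\mathbb E[e^{-\tau_b}]$, the payoff $N(\theta)$ from announcing $s$ and never accepting therefore satisfies
$$A(1-\theta)-\nu\le N(\theta)\le A(1-\theta).\tag{C.3}$$

Let $t_0\in[0,\infty]$ be the essential supremum of the acceptance times of weak rational sellers who announce $s$. Set $t_0=0$ if they announce it with probability zero. If $t_0<\infty$, apply Lemma 1 with $i$ the buyer, $K$ her rational type, $\underline a=1-\ell$, and $\bar a=b_0-\theta_0=1-\ell-\nu$. Since $\bar a/\underline a\le1-\nu$ and $z_s\ge\varepsilon\mu$,
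$$\Pr(\tau_b>t_0)\le\xi_\beta\equiv Cz_\beta(\varepsilon\mu)^{\nu-1}.\tag{C.4}$$
One constant $C$ serves for all $\beta$, because $g\ge\nu$ and only finitely many postures are non-stationary.

If weak sellers announce $s$ with probability zero, then $A\ge1-\xi_\beta$.

Otherwise, consider a weak seller with cost $\theta'$ whose optimal plan announces $s$ and accepts at $t\le t_0$. If $t_0=\infty$, his payoff exceeds $N(\theta')$ by at most $e^{-t}$. If $t_0<\infty$, then by (A1) and $b\le\ell\le s$, the excess is at most
$$(\ell-\theta')\Big[e^{-t}\Pr(\tau_b>t)-e^{-t_0}\Pr(t<\tau_b\le t_0)\Big]\le e^{-t}-e^{-t_0}+\xi_\beta.$$
We can choose this seller so that $t$ is arbitrarily close to $t_0$. His payoff is at least $b_0-\theta'$, so (C.3) gives $A(1-\theta')\ge b_0-\theta'-2\xi_\beta$. Since $\theta'\le\theta_0$,
$$A\ \ge\ 1-\frac{1-b_0+2\xi_\beta}{1-\theta_0}\ \ge\ \frac12-\frac{3\nu/2+2\xi_\beta}{1-\theta_0},$$
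where the second inequality uses (C.2) at $\theta_0$.

In both cases, every $\theta>\theta_0$ has $N(\theta)\ge(1-\theta)/2-5\nu/2-2\xi_\beta$. The average of $z_\beta$ over the buyer's announcements is $\varepsilon$. The average of $\xi_\beta$ is therefore $C\mu^{\nu-1}\varepsilon^\nu$, which vanishes with $\varepsilon$. This proves (C.1).

**Step 2.** We construct $M$. The function $U$ is a supremum of affine functions with slopes in $[-1,0]$, and $U(1)=0$. For $\theta<1$, let $k(\theta)\equiv-U'(\theta+)$. This function is nonincreasing and right-continuous. Define $M\in[0,1]$ by
$$\Pr(M>\theta)=(2k(\theta)-1)^+\qquad\text{for }\theta\in[0,1).$$
Then
$$U_M(\theta)-U(\theta)=\int_\theta^1\Big(\frac12-k(x)\Big)^+dx.$$
Let $\hat\theta\equiv\inf\{x:k(x)<1/2\}$, with $\hat\theta=1$ if this set is empty. The integral lies between $0$ and $(1-\hat\theta)/2-U(\hat\theta)$. By (C.1), $0\le U_M-U\le3\nu$. This is the second statement.

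**Step 3.** For $F$-almost every $\theta$, the number $-q(\theta)$ is a subgradient of $U$ at $\theta$. Hence $q(\theta)\le k(\theta-)\le q_M(\theta)$ when $\theta>0$. Also $q(0)\le1=q_M(0)$. From (3.1),
$$q_M(\theta)(1-\theta)-U_M(\theta)=\tfrac12\,\mathbb E\big[(1-M)\mathbf 1\{\theta\le M\}\big].$$
The buyer's payoff against rational sellers, averaged over her own types, is therefore
$$W\equiv\int\big[q(\theta)(1-\theta)-U(\theta)\big]dF=\frac{\mathbb E[R(M)]}{2}-\int(q_M-q)(1-\theta)\,dF+\int(U_M-U)\,dF.$$

Take $\bar\varepsilon\le\nu/2$, so that $|V-W|\le2\varepsilon\le\nu$. The display gives $V\le\Pi/2+4\nu$. Theorem 1 gives $V\ge\Pi/2-2\nu$, and hence $W\ge\Pi/2-3\nu$. It follows that
$$\frac{\Pi-\mathbb E[R(M)]}{2}+\int(q_M-q)(1-\theta)\,dF\le6\nu.$$
Both terms are nonnegative, which proves the first and third statements. ∎

## Appendix D. Proofs of Theorem 3 and Its Corollaries

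An equilibrium of the investment game with cost distribution $F$ induces an equilibrium of the bargaining game for that $F$. Moreover, $F$ is concentrated on the maximizers of $U-c$ over $\Theta$.

Take any sequence of equilibria with $\nu_n\to0$, each under a perturbation small enough for Theorem 2. Let $F_n$, $\Pi_n$, $U_n$, and $M_n$ be the associated objects. Pass to a subsequence along which $F_n\to F$ and $M_n\to M$ in distribution. It suffices to prove the conclusions along every such subsequence.

**Step 1.** By Theorem 2 and equicontinuity, $U_n\to U_M$ uniformly. Hence every point in the support of $F$ maximizes $U_M-c$, and the seller's net payoff converges to this maximum.

Approximating a monopsony price from the right by continuity points of $F$ gives $\liminf\Pi_n\ge\Pi$. The function $(m,\theta)\mapsto(1-m)\mathbf 1\{\theta\le m\}$ is upper semicontinuous, so Theorem 2 gives $\limsup\Pi_n\le\mathbb E[R(M)]\le\Pi$. Thus $\Pi_n\to\Pi=\mathbb E[R(M)]$. Since $R$ is upper semicontinuous, every point in the support of $M$ is a monopsony price for $F$.

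**Step 2.** We have $\Pi>0$. Otherwise $F$ is concentrated at $1$, so $1$ maximizes $U_M-c$. Since $U_M(\theta)\ge(1-\theta)/2$ with equality at $1$, this would imply $\theta^o=1$.

Every monopsony price therefore lies in the support of $F$, because otherwise a slightly lower price would be more profitable. Let $\bar m$ be the largest point in the support of $M$. For $\theta\ge\bar m$, we have $U_M(\theta)=(1-\theta)/2$. Any such $\theta$ in the support of $F$ must maximize $(1-\theta)/2-c(\theta)$, and so equals $\theta^o$.

It follows that $\bar m=\theta^o$ and $F(\theta^o)=1$. The seller's limiting payoff is $(1-\theta^o)/2-c(\theta^o)$. The buyer's is $\Pi/2=(1-\theta^o)/2$. ∎

*Proof of Corollary 1.* Here $\theta^o=\theta_2$, so total welfare is $1-\theta_2$ and $R(\theta_1)\le1-\theta_2$. If this inequality were strict, then $M=\theta_2$ almost surely. Adoption would raise $U_M$ by $\theta_2-\theta_1>c(\theta_1)$. This is impossible, since $\theta_2$ is in the support of $F$. ∎

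*Proof of Corollary 2.* The support of $F$ has no gaps. On a gap, $U_M$ would be affine and $U_M-c$ would be strictly concave, so the endpoints could not both be maximizers. The support is therefore an interval $[\underline\theta,\theta^o]$.

The slope of $U_M$ equals $-1$ below $\underline\theta$ and is at least $-1$ everywhere. Optimality of $\underline\theta$ thus requires $\underline\theta=\theta^e$. On the interior of the support, $U_M'=c'$ is strictly increasing, so $M$ has full support there. Hence $R=1-\theta^o$ throughout $[\theta^e,\theta^o]$. ∎

## Appendix E. Proof of Theorem 4

Here $\Pi/2=0.495$. The new posture $\beta^*$ opens at $0.501$ and responds as follows.

- Against $h$, it offers $0.6\min\{t/T,1\}$, where $e^{-T}=5/6$.
- Call $s\ne h$ *high* if there is $t$ such that $s>0.501$ on $[0,t]$ and $s\ge0.52$ on $[t,t+0.02]$. Fix such a $t$, with $t=0$ for constant scripts. The buyer offers $0.501$ until $t$, raises the offer linearly to $0.51$ at $t+0.02$, and keeps it there.
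- Call the remaining scripts *low*. Against them, she always offers $0.501$.

Consider the restricted game in which the seller with cost $0.01$ may not announce a low script after $\beta^*$. It has an equilibrium by Appendix F. Lemma 1 still applies, since it uses only the optimality of acceptance times. Condition on $\beta^*$, after which the buyer is committed with probability at least $\varepsilon/2$.

**Step 1.** Apply Lemma 1 with $i$ the seller and $K$ all of his rational types.

- After a high script, both costs are impatient, because the offer's slope is at most $0.45<0.501-0.01$. Take $t_0=0$, $\underline a=0.5$, and $\bar a=0.49$.
- After a low script with $T^*>0$, only cost $0$ is present. Take $t_0=0$, $\underline a=0.501$, and $\bar a=0.499$.
- After $h$, take $t_0=\bar T=T$, $\underline a=0.59$, and $\bar a=\delta$.

The constants $C$ are uniformly bounded, since constant high scripts have $g\ge0.01$. Each ratio $\bar a/\underline a$ is bounded below $1$. We can therefore sum over scripts as in Step 3 of Appendix B. With probability $1-o(1)$, the seller either trades at time $0$ at a price of at most $0.501$, or demands $h$ and accepts by time $T$.

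In the latter case he accepts exactly at $T$. For both costs, $e^{-t}(b(t)-\theta)$ is strictly increasing on $[0,T]$, and an earlier acceptance by the buyer is better still.

**Step 2.** The seller with cost $0.01$ obtains at least $\frac56(0.59)>0.4916$ by demanding $h$ and accepting at $T$. Trading at time $0$ at a price of at most $0.501$ gives him at most $0.491$. He therefore demands $h$ with probability $1-o(1)$.

After $h$, the buyer thus expects acceptance at $T$ with probability $1-o(1)$. For small $\delta$, she does not accept by time $T$. Demanding $h$ and accepting at $T$ then gives the seller with cost $0$ exactly $0.5<0.501$. Hence he trades at time $0$ with probability $1-o(1)$, and his equilibrium payoff after $\beta^*$ is $0.501$.

**Step 3.** The restriction does not bind. After a low script, the buyer can always obtain a price below $0.52$ by waiting at most $0.02$ units of time. Since $0.48e^{-0.02}>0.47$, all trades occur at prices below $0.53$. Any plan with a low script therefore gives the seller with cost $0.01$
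$$\mathbb E[e^{-\tau}(p-0.01)]\le\tfrac{52}{53}\,\mathbb E[e^{-\tau}p]\le\tfrac{52}{53}(0.501)<0.4916.$$
The second inequality holds because the same plan is available to the seller with cost $0$. So we have an equilibrium of the unrestricted game.

The buyer can announce $\beta^*$ and never accept. Hence
$$V\ge0.99(0.499)+0.01\cdot\tfrac56(0.4)-o(1)>0.4973-o(1).\qquad∎$$

## Appendix F. Proof of Proposition 1

A pure strategy of the buyer is a posture together with an acceptance time in $[0,\infty]$ for each script. A pure strategy of the seller is a cost together with a plan for each posture. Both sets are compact metric spaces, also under the restriction in Appendix E. Mixed strategies are probability measures on them. With exogenous costs, the seller's measure must have marginal $F$. Payoffs are bounded, and they are continuous except where both players accept at the same time $t<T^*$.

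Let $\varphi(x)\equiv\min\{1,\max\{0,(1+x)/2\}\}$. In the $n$th auxiliary game, whenever $T^*>0$, replace the price at the time of trade $\tau$ by
$$b(\tau)+\varphi\big(n(\tau_s-\tau_b)\big)g(\tau),$$
where the second term is zero if $\tau=T^*$. Payoffs are now continuous, and they are affine in each player's mixed strategy. The sets of mixed strategies are convex and weakly compact. Glicksberg's (1952) fixed point theorem therefore gives an equilibrium. Pass to a weakly convergent subsequence as $n\to\infty$.

The limit assigns probability zero to simultaneous acceptance before $T^*$. Suppose otherwise. Then with some probability $\rho>0$, a pair $(\beta,s)$ is announced and both players accept at a given $t<T^*$. For small $\zeta>0$ and large $n$, this pair is announced and both accept in $(t-\zeta,t+\zeta)$ with probability at least $\rho/2$.

The players' shares of the gap sum to one, so one of them forgoes an expected share of at least $\rho/4$ on this event. Let that player move all such acceptance times to $t+2\zeta$. For $n>1/\zeta$, this secures the whole gap on the event. It never lowers that player's share, and it changes the time of trade by at most $3\zeta$. The gain is at least $e^{-t}g(t)\rho/4$, less a term that vanishes with $\zeta$. This contradicts equilibrium.

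Equilibrium payoffs therefore converge to the payoffs of the limit profile in the original game. So do the payoffs from any pure deviation whose acceptance times before $T^*$ avoid the opponent's countably many atoms. The payoff from any other deviation is approached or exceeded by accepting slightly later. Hence neither player has a profitable deviation from the limit profile. With exogenous costs, we apply this argument to each cost and then use Fatou's lemma. ∎
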